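# Short proofs for real algebraic curves with finitely many real points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brugallé, Degtyarev, Itenberg and Mangolte proved that a real plane curve of degree $2k$ and genus $g$ with finitely many real points has at most $k^2+g+1$ of them. They showed that this is sharp for $g\le k-3$, and that $\frac43k^2+O(k)$ real points occur when the genus is unrestricted. We give simpler proofs of all three results. The upper bound follows from one trace estimate, sharpness from an explicit parametrization, and the lower bound from maximizing a product of coefficients. No patchworking theorem, dessin d'enfant or Harnack curve is used.

## 1. Known results and what is new

A real curve $C$ is *finite* if its real locus $\mathbb RC$ is finite. The genus of a reduced curve is defined by $2-2g(C)=\chi(\widetilde C)$, where $\widetilde C$ is the normalization. The *weighted count* $\|\mathbb RC\|$ is the number of real points of $C$, including the infinitely near real points on its successive strict transforms.

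For a finite plane curve of degree $2k$, Petrovsky's inequality [P] gives $|\mathbb RC|\le\frac32k(k-1)+1$. Choi, Lam and Reznick [CLR] constructed curves with about $\frac{10}9k^2$ real points. The best general results known to us are the following main theorems of [BDIM], numbered 2.5, 4.8, 4.5 and 4.2 in the arXiv version.

**Theorem A (upper bound).** *Let $X$ be a simply connected smooth real projective surface with $\mathbb RX$ nonempty and connected. Let $C\subset X$ be an ample reduced finite real curve with $[C]=2e$ in $H_2(X;\mathbb Z)$. Then*
$$|\mathbb RC|\le\|\mathbb RC\|\le e^2+g(C)+h^{1,1}(X)+\chi(\mathbb RX)-1 .$$
*The last inequality is strict unless all singular points of $C$ are double. In particular, $|\mathbb RC|\le k^2+g(C)+1$ for plane curves of degree $2k$.*

In [BDIM] the term $h^{1,1}(X)$ is written $-T_{2,1}(X)$.

**Theorem B (sharpness).** *For $k\ge3$ and $0\le g\le k-3$, there is a finite real plane curve of degree $2k$ and genus $g$ with exactly $k^2+g+1$ real points.*

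**Theorem C (many real points).**

1. *Let $k=3l+r\ge3$ with $r\in\{0,1,2\}$. There is a finite real plane curve of degree $2k$ with exactly $12l^2+(8r-4)l+r^2+2$ real points.*
2. *For every convex lattice polygon $\Delta$, the toric surface $X_\Delta$ contains finite real curves $C_k$ with Newton polygon $2k\Delta$ and $|\mathbb RC_k|=\frac43\operatorname{Area}(\Delta)k^2+O(k)$. Here Area is lattice area, that is, twice Euclidean area.*

The new contribution is the proofs. To our knowledge, the only earlier ones are those of [BDIM].

| | Proof in [BDIM] | Proof here |
|---|---|---|
| A | A double cover, induction on an eight-term inequality, inertia indices of eigenlattices, the signature theorem, topology of Stein manifolds | The same cover, one trace estimate, and a Riemann–Roch count with Kodaira vanishing |
| B | Rational simple Harnack curves, dessins d'enfants, the Riemann existence theorem, Shustin's patchworking of singular curves with tangencies | One formula and the implicit function theorem |
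| C | Shustin's patchworking of singular curves | Maximization over a compact set |

The proof of A streamlines the original, while the proofs of B and C use different methods. No result of [BDIM] is assumed. We do not treat its further examples in degree 12, on ruled surfaces, or on the ellipsoid.

**Borrowed ideas.** The trace estimate is the classical route to the Comessatti and Petrovsky inequalities; see [DK]. The two stars of lines in §3 come from Wilmshurst's harmonic polynomials [W]. Pecker used explicit parametrizations for other problems on real nodal curves; see [GS]. In §4, the weights $t^\nu$ are Viro's [V], the tiling and the squaring of variables follow [BDIM], and the local models are circuit polynomials such as Motzkin's [IdW]. Lemma 1 imitates the usual proof of Auerbach's lemma.

## 2. Proof of Theorem A

We use textbook facts about complex surfaces [BHPV]: the Hodge decomposition, Riemann–Roch, Serre duality, Kodaira vanishing, and the canonical resolution recalled below. We also use the Lefschetz formula: the alternating trace of a smooth involution on the cohomology of a closed manifold is the Euler characteristic of its fixed set.

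**The double cover.** Since $X$ is simply connected, $\mathcal O(C)$ has a unique square root $L$. By uniqueness $L$ is isomorphic to its conjugate, so it is real because $\mathbb RX\neq\emptyset$. A real equation $f\in H^0(L^{\otimes2})$ of $C$ has constant sign on the connected set $\mathbb RX\setminus\mathbb RC$. Take $f\ge0$.

Apply the canonical resolution [BHPV, III.7], starting with the branch curve $C$. At step $i$, blow up a singular point of the current branch curve. Write its multiplicity as $2m_i+\epsilon_i$, with $m_i\ge1$ and $\epsilon_i\in\{0,1\}$. The new branch curve is the strict transform, together with the exceptional curve if $\epsilon_i=1$. Conjugate points are blown up together.

The process ends with a real surface $X'$ and a smooth branch curve $B\sim2L'$. Let $K,K'$ be the canonical classes and $E_i$ the total transforms of the exceptional curves. Then
$$L'=L-\sum m_iE_i,\qquad K'=K+\sum E_i,\qquad \chi(B)=2-2g(C)+2\sum\epsilon_i. \tag{1}$$
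The last formula holds because $B$ is the disjoint union of $\widetilde C$ and $\sum\epsilon_i$ rational curves.

A nonnegative function has even multiplicity at a real point. So at a real centre the branch curve is replaced by its strict transform, which is again finite and has a nonnegative equation. All real points of a finite curve are singular. Hence exactly $\|\mathbb RC\|$ centres are real, and the equation $f'$ of $B$ is positive on $\mathbb RX'$.

Let $\rho:Y\to X'$ be the smooth double cover $z^2=f'$. Then $\mathbb RY\to\mathbb RX'$ is a two-sheeted covering. Each real blow-up lowers the Euler characteristic of the real locus by 1, so
$$\chi(\mathbb RY)-\chi(\mathbb RX')=\chi(\mathbb RX')=\chi(\mathbb RX)-\|\mathbb RC\|. \tag{2}$$

**The trace estimate.** On a smooth real projective surface $S$, the real structure $c$ interchanges $H^{p,q}$ and $H^{q,p}$. The Lefschetz formula therefore reads $\chi(\mathbb RS)=2+\operatorname{tr}(c^*|H^{1,1}(S))$. Thus (2) is the trace of an involution on $H^{1,1}(Y)/\rho^*H^{1,1}(X')$. Since $\rho^*$ is injective,
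$$\|\mathbb RC\|-\chi(\mathbb RX)\le h^{1,1}(Y)-h^{1,1}(X'). \tag{3}$$

**The count.** Every such surface satisfies $h^{1,1}(S)=\chi(S)-2\chi(\mathcal O_S)+b_1(S)$. For our cover,
$$\chi(Y)=2\chi(X')-\chi(B),\qquad \rho_*\mathcal O_Y=\mathcal O_{X'}\oplus\mathcal O_{X'}(-L').$$
Riemann–Roch and the adjunction formula $-\chi(B)=2L'(2L'+K')$ now give
$$h^{1,1}(Y)-h^{1,1}(X')=h^{1,1}(X')+L'^2-\tfrac12\chi(B)+b_1(Y). \tag{4}$$

It remains to bound $b_1(Y)=2h^1(-L')=2h^1(K'+L')$. We have $h^2(K'+L')=h^0(-L')=0$. Since $K'+L'=K+L-\sum(m_i-1)E_i$, we also have
$$h^0(K'+L')\le h^0(K+L)=\chi(K+L),$$
where the equality is Kodaira vanishing for the ample bundle $L$. By Riemann–Roch,
$$b_1(Y)\le2\chi(K+L)-2\chi(K'+L')=\sum m_i(m_i-1).$$

Insert this and (1) into (4), noting that each blow-up raises $h^{1,1}$ by 1. Then (3) yields
$$\|\mathbb RC\|+\sum(m_i+\epsilon_i-1)\le e^2+g(C)+h^{1,1}(X)+\chi(\mathbb RX)-1.$$
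Each summand is nonnegative and vanishes only at a double point. ∎

## 3. Proof of Theorem B

Put $q=g+1$ and $n=2k-2-q$, so that $1\le q\le k-2$ and $n\ge q+2$. For $1\le j\le q$ let $\theta_j=(j+\frac12)\pi/n\in(0,\pi)$. Define
$$R(w)=\prod_{j=1}^q(w^2-2w\cos\theta_j+1),\qquad p(w)=\prod_{j=1}^{k-q}(1-jw).$$
Choose first $\eta>0$ small and then $\varepsilon>0$ small. Let $\Gamma$ be the smooth projective model of $v^2=-R(e^\eta w)$. Our curve $C\subset\mathbb P^2$ is the image of $\Gamma$ under
$$x=\frac{(w^2+1)(w-\varepsilon)^{k-2}}{w^{k-1}},\qquad y=\frac{v\,p(\varepsilon w)}{w^{k-1}}. \tag{5}$$

**Degree, genus and finiteness.** The polynomial $R$ has $2q$ simple roots and is positive on $\mathbb R$. So $\Gamma$ has genus $q-1=g$ and no real points.

The line at infinity pulls back to the two points over $w=0$, each with multiplicity $k-1$, and the two points over $w=\infty$, each with multiplicity 1. This divisor has degree $2k$. The values of $y/x$ at its four points are
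$$\pm i\varepsilon^{2-k}\qquad\text{and}\qquad \pm ie^{q\eta}(k-q)!\,\varepsilon^{k-q},$$
which are distinct for small $\varepsilon$. So the image of a point over $w=\infty$ has just one preimage, and the map is an immersion there.

Hence $\Gamma\to C$ is birational, and $C$ has degree $2k$ and genus $g$. A smooth real point of $C$ would lift to a real point of $\Gamma$, so $C$ is finite.

We now exhibit three families of real points. Call a parameter value a *crossing* if the imaginary parts of the two coordinates vanish there with nonzero Jacobian. This says that the parametrized curve meets $\mathbb R^2$ transversally, so it does not depend on the real coordinates used. By the implicit function theorem, crossings persist under small perturbations.

**Large $w$: $k-q$ points.** At $w=1/(j\varepsilon)$, for $1\le j\le k-q$, we have $y=0$ and $x\in\mathbb R$. These points are distinct because $\varepsilon x\to1/j$ as $\varepsilon\to0$.

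**Small $w$: $(k-1)(k-2)$ points.** Put $w=\varepsilon u$ on the sheet with $v(0)=i$. As $\varepsilon\to0$,
$$\bigl(\varepsilon^{2-k}x/y,\ \varepsilon^{1-k}/y\bigr)\longrightarrow\bigl(-i(u-1)^{k-2},\ -iu^{k-1}\bigr)$$
locally uniformly in $u$. The first coordinate of the limit is real on $k-2$ lines through 1, and the second is real on $k-1$ lines through 0. The angles of these lines are the odd multiples in $(0,\pi)$ of $\frac{\pi}{2(k-2)}$ and $\frac{\pi}{2(k-1)}$, respectively.

No line is the real axis, and no two are parallel because $k-1$ and $k-2$ have opposite parity. So the two stars meet in $(k-1)(k-2)$ crossings, all different from 0 and 1.

Their images are distinct. Indeed, the image determines $|u|$ and $|u-1|$, hence $u$ up to conjugation, and conjugation changes the sign of $u^{k-1}$. For small $\varepsilon$ we obtain $(k-1)(k-2)$ real points of $C$, at which $|y|\to\infty$ as $\varepsilon\to0$.

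**$|w|$ near 1: $2(k-1+q)$ points.** Set $\varepsilon=0$ and $w=e^{i\theta}$. Then (5) becomes
$$x=2\cos\theta,\qquad y^2=e^{(2k-2)\eta}H(\theta-i\eta),$$
where
$$H(\theta)=-e^{-in\theta}S(\theta),\qquad S(\theta)=\prod_{j=1}^q(2\cos\theta-2\cos\theta_j).$$
On $(0,\pi)$, the function $\operatorname{Im}H=S(\theta)\sin n\theta$ has simple zeros at the points $a\pi/n$, $0<a<n$, and at the $\theta_j$. For small $\eta$, the function $\operatorname{Im}H(\theta-i\eta)$ has a simple real zero within $O(\eta)$ of each. We count those at which $H(\theta-i\eta)>0$.

- The sign of $H(a\pi/n)$ is $(-1)^{a-1+\min(a-1,q)}$. It is positive for $1\le a\le q+1$, and for $a=q+1+2b$ with $1\le b\le k-2-q$. This gives $k-1$ zeros.
- We have $H(\theta_j)=0$ and $H'(\theta_j)=i\beta_j$, where $\beta_j=(-1)^jS'(\theta_j)>0$. So for real $\theta=\theta_j+O(\eta)$,
$$\operatorname{Re}H(\theta-i\eta)=\beta_j\eta+O(\eta^2)>0.$$
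This gives $q$ more zeros.

Fix such an $\eta$. Each of these $k-1+q$ zeros gives two real points $(2\cos\theta,\pm y)$ with $y\ne0$, and all these points are distinct. They are crossings: $\operatorname{Im}x$ vanishes on the real $\theta$-axis with nonzero normal derivative, while $\operatorname{Im}y^2$ has a simple zero along that axis. So they persist for small $\varepsilon>0$.

**Total.** The three families are disjoint for small $\varepsilon$, since $y$ respectively equals 0, tends to infinity, and has a finite nonzero limit. Therefore
$$|\mathbb RC|\ge(k-q)+(k-1)(k-2)+2(k-1+q)=k^2+g+1.$$
Theorem A gives equality. ∎

## 4. Proof of Theorem C

We subtract monomials from a positive polynomial, making their coefficients as large as nonnegativity allows. The following lemma shows that each subtracted monomial then produces a zero.

**Lemma 1.** *Let $u_1,\dots,u_n\ge0$ be continuous functions on a compact space, none identically zero. There are $c_i>0$ such that $U=\sum c_iu_i\le1$ and such that, for each $i$, some point satisfies $U=1$ and $c_iu_i\ge\frac1{n+1}$.*

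*Proof.* Maximize $\prod c_i$ on the compact set $\{c\ge0:U\le1\}$. The maximum is positive. Suppose the conclusion fails for $i$. Multiply $c_i$ by $e^{ns}$ and every other $c_j$ by $e^{-s}$, so that the product is multiplied by $e^s$. At $s=0$ the derivative of $U$ is $(n+1)c_iu_i-U$, which is negative wherever $U=1$. By compactness, $U\le1$ still holds for small $s>0$. This contradicts maximality. ∎

### From lattice points to zeros

Let $\Delta$ be a convex lattice polygon. The monomials $x^a$, $a\in\Delta\cap\mathbb Z^2$, are sections of a real line bundle on $X_\Delta$, and those at the vertices have no common zero. For the triangle with vertices $(0,0),(k,0),(0,k)$, they are the monomials of degree $k$ on $\mathbb P^2$.

Let $\nu:\Delta\to\mathbb R$ be a convex piecewise affine function whose maximal domains of linearity, called *cells*, are lattice polygons. Call a lattice point $w$ *good* if it lies in exactly one cell $T_w$, this cell is a triangle, and one of the following holds. Each case defines a weight $m(w)$.

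- $m(w)=4$: the point $w$ is interior to $T_w$.
- $m(w)=2$: the point $w$ is interior to a side of $T_w$, and the opposite vertex has lattice distance 1 from that side.
- $m(w)=1$: the point $w$ is a vertex of $T_w$, and $T_w$ has lattice area 1.

Since $\Delta$ and $T_w$ agree near $w$, the last two cases occur only on a side and at a vertex of $\Delta$, respectively.

**Proposition 2.** *Let $W$ be a set of good points lying in distinct cells. There is a nonnegative $f=\sum_{a\in\Delta\cap\mathbb Z^2}f_ax^{2a}$ with exactly $\sum_{w\in W}m(w)$ zeros on $\mathbb RX_\Delta$. Moreover, $f_a>0$ at each vertex $a\notin W$ of $\Delta$.*

*Proof.* Let $V$ be the set of vertices of the cells, and let $n=|W|$. For small $t>0$ and any point $a\in\Delta$, put
$$M_a=t^{\nu(a)}|x_1|^{2a_1}|x_2|^{2a_2},\qquad P=\sum_{v\in V}M_v.$$
Apply Lemma 1 to the functions $u_w=M_w/P$, $w\in W$, on $\mathbb RX_\Delta$. We obtain $c_w=c_w(t)>0$ such that
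$$f=P-\sum_{w\in W}c_wM_w$$
is nonnegative and has a zero in each set $Z_w=\{c_wu_w\ge\frac1{n+1}\}$. Every zero of $f$ lies in some $Z_w$, since $\sum c_wu_w=1$ there.

Rescaling $x_1$ and $x_2$ by powers of $t$, and multiplying all $M_a$ by a common power of $t$, changes $\nu$ by an arbitrary affine function. So for each $w$ there are *adapted coordinates* in which $\nu=0$ on $T_w$ and $\nu>0$ elsewhere. In these coordinates $u_w(1,1)\ge1/|V|$. Hence $c_w\le|V|$, independently of $t$.

*The sets $Z_w$ are disjoint.* Every $M_a$ is a weighted geometric mean of the $M_v$ at the vertices of a cell containing $a$, so $M_a\le P$. Distinct $w,w'\in W$ share no cell, so
$$\gamma=\nu(w)+\nu(w')-2\nu\bigl(\tfrac{w+w'}2\bigr)>0.$$
On the torus, $M_wM_{w'}=t^\gamma M_{(w+w')/2}^2\le t^\gamma P^2$. By continuity $u_wu_{w'}\le t^\gamma$ everywhere. As the $c_w$ are bounded, $Z_w\cap Z_{w'}=\emptyset$ for small $t$.

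*Each $Z_w$ contains exactly $m(w)$ zeros.* Work in adapted coordinates on $\Omega=\{x^w\neq0\}\subset\mathbb RX_\Delta$. As $t\to0$, we have coefficientwise
$$f/x^{2w}+c_w\longrightarrow G=\sum_{v\text{ a vertex of }T_w}x^{2(v-w)}.$$
After a monomial change of coordinates, the three cases are as follows.

- If $m(w)=4$, then $\Omega=(\mathbb R^*)^2$, and $G$ is a proper function of $(\log|x_1|,\log|x_2|)$ with positive definite Hessian.
- If $m(w)=2$, then $\Omega=\mathbb R^*\times\mathbb R$ and $G=x_1^{2a}+x_1^{-2b}+x_2^2$, with $a,b>0$.
- If $m(w)=1$, then $\Omega=\mathbb R^2$ and $G=1+x_1^2+x_2^2$.

In each case $G$ is proper and has exactly $m(w)$ critical points, all nondegenerate. Since $G\le1/u_w$, the set $Z_w$ lies in the fixed compact set $\{G\le(n+1)|V|\}$. For small $t$, the function $f/x^{2w}$ therefore has at most $m(w)$ critical points in $Z_w$. It is nonnegative, so its zeros are among them. Conversely, $Z_w$ contains a zero, and changing the signs of its coordinates gives at least $m(w)$ zeros in $Z_w$. ∎

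The real zeros obtained are nondegenerate. So any multiple component of $\{f=0\}$ has no real points and can be replaced by distinct small perturbations of itself. The curves below may therefore be taken reduced.

### The subdivisions

Let $\Lambda=\mathbb Z\times3\mathbb Z$. Tile the plane by the $\Lambda$-translates of the triangles
$$[(1,0),(2,0),(0,3)]\qquad\text{and}\qquad[(2,0),(0,3),(1,3)].$$
Each tile has lattice area 3, and its centre is a lattice point. The tiles are equilateral for the Euclidean structure given by
$$Q(i,j)=(i+j/2)^2+j^2/12.$$
So the closed circumdisc of a tile contains no points of $\Lambda$ other than its vertices.

For a finite set $A\subset\mathbb Z^2$, let $\nu_A$ be the lower convex envelope of $Q|_A$. A tile with vertices in $A$ is a cell of $\nu_A$ if its closed circumdisc contains no other point of $A$. Indeed, $Q$ minus its affine interpolant at the three vertices is positive outside that disc.

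**Proof of C(2).** Let $A$ consist of $\Lambda\cap k\Delta$ and the vertices of $k\Delta$. Let $W$ be the set of centres of the tiles whose closed circumdiscs lie in the interior of $k\Delta$. These are $\frac13\operatorname{Area}(\Delta)k^2+O(k)$ good points of weight 4, in distinct cells of $\nu_A$. Apply Proposition 2 to $k\Delta$. ∎

**Proof of C(1).** Let $\Delta=[(0,0),(k,0),(0,k)]$ and $A=\Lambda\cap\Delta$. For $0\le s<l$, the strip $3s\le j\le3s+3$ of $\Delta$ consists of $2(k-3s)-5$ tiles and two end triangles. The end triangles are
$$[(0,3s),(1,3s),(0,3s+3)]$$
and its mirror image under $(i,j)\mapsto(k-i-j,j)$. The tiles are cells of $\nu_A$. So are the end triangles, since they are the remaining regions and contain no points of $A$ other than their vertices.

Make two changes to obtain $\nu$.

- If $r>0$, include the apex $(0,k)$ in the convex envelope at a very large height. This keeps the old cells and adds the $r$ triangles joining the apex to the unit segments of the row $j=3l$.
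- Add the convex function $\max(0,1-i-j)+\max(0,i-k+1)$. This cuts a triangle of lattice area 1 off each of the two bottom end triangles.

The following points are good and lie in distinct cells.

| Points | Total weight |
|---|---|
| The centres of the tiles in strip $s$ | $8(k-3s)-20$ |
| $(0,3s+2)$ and its mirror image, in strip $s$ | $4$ |
| The corners $(0,0)$ and $(k,0)$ | $2$ |
| None if $r=0$; $(0,k)$ if $r=1$; $(0,k-1)$ and $(1,k-1)$ if $r=2$ | $r^2$ |

Proposition 2 gives a nonnegative form of degree $2k$ whose number of zeros in $\mathbb{RP}^2$ is exactly
$$\sum_{s=0}^{l-1}\bigl(8(k-3s)-16\bigr)+2+r^2=12l^2+(8r-4)l+r^2+2.\qquad∎$$
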